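# Minimax rates for generalized density clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimax estimation of the high density clusters of a distribution on $\mathbb R^d$, $d\ge2$, that need not have a density. We assume only a margin condition with exponent $\gamma$ and a boundary condition with exponent $\theta$. One estimator, which knows neither exponent, attains the minimax level set risk up to a constant in every case, and the minimax excess mass risk in every case but one. The exception is the plane with $\theta=1$ and finite $\gamma$. There the natural guess $n^{-1/2}$ is false: the minimax rate is $\sqrt{\log n/n}$, up to a power of $\log\log n$.

**Keywords.** Density clustering, excess mass, minimax rates, adaptation.

## 1. Introduction

In density clustering, the clusters are the connected components of the region where a distribution has more than $\lambda$ units of mass per unit volume [Hartigan (1975)]. Rinaldo and Wasserman (2010), hereafter RW, extended this notion to singular distributions, whose clusters may be points, curves or surfaces. Their Theorems 10 and 12 bound the level set risk and the excess mass risk of a kernel estimator by, respectively,
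$$
\Big(\frac{\log n}{n}\Big)^{\frac{\gamma}{2+d\gamma}}
\qquad\text{and}\qquad
\Big(\frac{\log n}{n}\Big)^{\frac{\theta(\gamma+1)}{2\theta+d(\gamma+1)}}. \tag{1}
$$
Here $\gamma$ is a margin exponent and $\theta$ is the codimension of the cluster boundaries. RW give no lower bounds. Our purpose is to find the optimal rates.

A rough count shows what to expect. Cover the complement of the boundary by cubes whose side is comparable to their distance from it. There are about $r^{\theta-d}$ cubes of side $r$. Each lies entirely above or entirely below the level $\lambda$, and deciding which costs at most $\sqrt{r^d/n}$ in excess mass. Scale $r$ therefore costs $r^{\theta-d/2}n^{-1/2}$.

If $\theta<d/2$, the finest scale $r=n^{-1/d}$ dominates and gives $n^{-\theta/d}$, whatever $\gamma$ is. For a boundary curve in the plane, each of about $\log n$ scales costs the same amount $n^{-1/2}$. The question is then how difficult these scales can be simultaneously.

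The paper makes three contributions.

1. We find the minimax level set risk, up to constants, for all $d\ge2$, $\gamma\in[0,\infty]$ and $\theta\in(0,d]$.
2. Outside the planar case just described, we show that the minimax excess mass risk is $n^{-\theta/d}$. This improves the exponent in (1) for every finite $\gamma$. One estimator attains both rates without knowing $\gamma$, $\theta$ or the constants of the model.
3. In the planar case we show that the minimax excess mass risk lies between $\sqrt{\log n/n}$ and $\sqrt{\log n/n}\,(\log\log n)^{5/2}$, up to constants.

The closest earlier results concern distributions with bounded densities.

- For $\theta=1$, Scott and Nowak (2006) and Willett and Nowak (2007) state the excess risk bound $(\log n/n)^{1/d}$ for dyadic trees, with the lower bound $n^{-1/d}$. We comment on their planar case in Section 4.1.
- Under a margin condition and a boundary condition, Steinwart (2015) and Steinwart, Sriperumbudur and Thomann (2023) obtain adaptive rates with logarithmic factors. Wang, Lu and Rinaldo (2019) treat densities with jumps.
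- Rates free of logarithms are known for Hölder densities [Rigollet and Vert (2009)] and for boundaries given by a graph of known smoothness [Tsybakov (1997), Mammen and Tsybakov (1999)]. For $\theta=1$, our polynomial exponents agree with those for Lipschitz graphs.

To our knowledge, the adaptive rates without logarithms, their extension to singular clusters in arbitrary clutter, and the necessity of a logarithmic factor in the plane are new.

Section 2 describes the model, Section 3 gives the general rates, and Section 4 treats the plane. Section 5 lists what remains open. The proofs are in Section 6.

**Notation.** We write $\mu$ for Lebesgue measure and $P_n$ for the empirical measure. The positive constants $c,C$ may change from line to line. They depend only on $d$, $\lambda$ and the parameters of the class defined below, and $n$ is assumed large in terms of these. The dyadic cubes of level $j$ partition $\mathcal X=[0,1]^d$ into cubes of side $2^{-j}$. The number of them whose closure meets a set $S$ is $N_j(S)$. A set *splits* a cube if it contains some but not all of it. Boundaries are taken in $\mathbb R^d$.

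## 2. Settings and assumptions

### 2.1. Level set clusters

Fix $d\ge2$ and $\lambda>0$. We observe an i.i.d. sample $X_1,\dots,X_n$ from a Borel probability measure $P$ on $\mathcal X$. Let $p$ be the density of the absolutely continuous part of $P$. The *excess mass* [Polonik (1995)] is the signed measure $\nu=P-\lambda\mu$ on $\mathcal X$.

The *level set* $L$ is a closed set that maximizes $\nu$. Equivalently, $\nu\ge0$ on subsets of $L$ and $\nu\le0$ on subsets of $\mathcal X\setminus L$. In particular, $L$ carries the singular part of $P$. The clusters are the components of $L$.

### 2.2. Risk

The level set risk and the excess mass risk of an estimator $\hat L\subset\mathcal X$ are
$$
R^L=\mathbb E\,P(\hat L\Delta L),\qquad R^M=\nu(L)-\mathbb E\,\nu(\hat L)=\mathbb E\,|\nu|(\hat L\Delta L).
$$
They are linked by
$$
P(\hat L\Delta L)\le\lambda\mu(\hat L\Delta L)+|\nu|(\hat L\Delta L). \tag{2}
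$$

### 2.3. Assumptions

Let $\gamma\in[0,\infty]$, $\theta\in(0,d]$ and $0<\bar\varepsilon\le\min(\lambda,1)/2$.

**(A1)** $\mu\{x\in\mathcal X:|p(x)-\lambda|<\varepsilon\}\le C_1\varepsilon^\gamma$ for $0<\varepsilon\le\bar\varepsilon$, where $\varepsilon^\infty=0$.

**(A2)** $\mu(\partial L\oplus B(0,h))\le C_2h^\theta$ for $0<h\le1$, where $\oplus$ is the Minkowski sum.

Let $\mathcal P(\gamma,\theta)$ be the class of pairs $(P,L)$ satisfying both conditions, and let $\mathcal R_n^L$ and $\mathcal R_n^M$ be the minimax risks over it. The upper bounds below hold for all $C_1,C_2$. The lower bounds hold when $C_1,C_2$ are large enough in terms of $d,\lambda,\gamma,\theta$.

### 2.4. Remarks on the assumptions

Up to constants, (A1) is condition (C1) of RW. Their condition (C3), used only at level $\lambda$, gives (A2) with $\theta=\max(d-d^*,1)$, where $d^*$ is the largest dimension of a cluster. (Their Lemma 3 prints $d-d^*+1$; we use the exponent that (C3) supplies.) We do not need their condition (C2) on the mollified level sets. Nor do we need rectifiability, disjoint supports or a finite number of clusters.

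If $\theta>1$, then $L=\partial L$. Indeed, if $L$ contained a ball, every line through the ball parallel to the first axis would meet $\partial L$. The volume in (A2) would then be at least $ch$.

Both of our estimators work on a grid. Given a level $J$, call the cubes of that level *pixels*, and call a union of pixels a *pixel set*. Let $L^\#$ consist of the pixels $z$ with $z\subset L$ or $\nu(z)>0$. Thus $\nu(z)\ge0$ for pixels in $L^\#$, and $\nu(z)\le0$ for the others.

**Lemma 1.** *Under (A2), $N_j(\partial L\cup\partial L^\#)\le C2^{j(d-\theta)}$ for $j\le J$. If $\theta>1$, the same bound holds for $N_j(\overline{L^\#})$. Moreover,*
$$
\mu(L\Delta L^\#)+\nu(L)-\nu(L^\#)\le C2^{-J\theta}.
$$

## 3. Rates of convergence

### 3.1. Preliminaries

Take $J=\lceil d^{-1}\log_2n\rceil$. For a pixel set $D$, let $k(D)$ be the number of dyadic cubes that $D$ splits, and put
$$
\rho(D)^2=\frac{2^{d+1}k(D)+2\log n}{n}.
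$$
A pixel set $B$ is *admissible* if every pixel set $D$ satisfies
$$
\begin{aligned}
\sqrt{P_n(D)}&\ge\sqrt{\lambda\mu(D)}-\rho(D)&&\text{whenever }D\subset B,\\
\sqrt{P_n(D)}&\le\sqrt{\lambda\mu(D)}+\rho(D)&&\text{whenever }D\cap B=\varnothing.
\end{aligned}
$$
The union of the pixels with $P_n(z)>\lambda\mu(z)$ is always admissible. We select a simplest admissible set. This follows the spirit of Davies and Kovac (2001), with complexity measured on dyadic trees as in Scott and Nowak (2006).

For $\eta\in\{0,1/J,2/J,\dots,d\}$, let
$$
\Psi_\eta(B)=\max_{j\le J}2^{-j(d-\eta)}N_j(\partial B)\qquad\text{if }\eta\le1,
$$
and use $\overline B$ in place of $\partial B$ if $\eta>1$. Let $(\hat B,\hat\eta)$ minimize $\Psi_\eta(B)-J\eta$ over $\eta$ and admissible $B$. The estimator is
$$
\hat L=\hat B\cup\{X_1,\dots,X_n\}. \tag{3}
$$
It depends only on the data and on $\lambda$.

**Lemma 2.** *Under (A2), the following hold with probability at least $1-7n^{-2}$.*

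*(a) $N_j(\partial\hat B)\le C(J/j)2^{j(d-\theta)}$ for $1\le j\le J$. If $\theta>1$, the same bound holds for the closure of $\hat B$.*

*(b) Every pixel set $D$ contained in $L^\#\setminus\hat B$ or in $\hat B\setminus L^\#$ satisfies*
$$
|\nu(D)|\le4\rho(D)\sqrt{\lambda\mu(D)}+4\rho(D)^2 .
$$

### 3.2. The minimax rates

**Theorem 3 (Level set risk).** *For all $\gamma\in[0,\infty]$ and $\theta\in(0,d]$,*
$$
\mathcal R_n^L\asymp
\begin{cases}
n^{-\gamma\theta/(2\theta+d\gamma)},&\theta\le1,\\
n^{-\theta/d},&\theta>1,
\end{cases}
$$
*where the first exponent is read as $-\theta/d$ for $\gamma=\infty$. The estimator (3) attains this rate.*

**Theorem 4 (Excess mass).** *If $(d,\theta)\ne(2,1)$ or $\gamma=\infty$, then*
$$
\mathcal R_n^M\asymp n^{-\theta/d}.
$$
*The estimator (3) attains this rate.*

### 3.3. Some special cases

*Full-dimensional clusters.* For $\theta=1$, Theorem 3 removes the logarithm from the first bound in (1). For $d=3$ and $\gamma=1$, Theorem 4 replaces $(\log n/n)^{1/4}$ by $n^{-1/3}$.

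*Lower-dimensional clusters in clutter.* Suppose the singular part of $P$ lies on a compact smooth manifold of dimension $d^*\le d-2$, and the rest of $P$ has any density bounded by $\lambda$. Both risks are then $O(n^{-(d-d^*)/d})$, with no margin condition. RW obtain an exponent $\theta>1$ only when the whole support is lower-dimensional.

*No mass near the clusters.* RW also give a level set risk of order $1/n$ when no mass lies just outside $L$, for instance when $P(L)=1$. We do not treat this subclass separately. When $P(L)=1$, every superset of $L$ has zero level set risk.

## 4. The planar case

### 4.1. The rate

**Theorem 5.** *Let $d=2$, $\theta=1$ and $0\le\gamma<\infty$. Then*
$$
c\sqrt{\frac{\log n}{n}}\ \le\ \mathcal R_n^M\ \le\ C\sqrt{\frac{\log n}{n}}\,(\log\log n)^{5/2}.
$$
*The lower bound holds already for uniformly bounded densities. The upper bound does not use (A1).*

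Uniform deviation bounds cannot reach this rate. The discrepancy of a uniform sample over planar sets of bounded perimeter has order $(\log n)^{3/4}/\sqrt n$ [Shor (1986), Leighton and Shor (1989)].

The bound $(\log n/n)^{1/d}$ of Scott and Nowak (2006) and Willett and Nowak (2007) is stated for $d\ge2$. Read at $d=2$, it would remove our $\log\log n$ factor for bounded densities, and Theorem 5 would show it to be sharp. We do not rely on it. The penalty of a tree that follows the boundary down to level $J$ has order
$$
\sqrt{\log n/n}\ \sum_{j\le J}2^{j(d/2-1)}.
$$
The last term dominates this sum only when $d\ge3$. In the plane we can obtain only $(\log n)^{3/2}/\sqrt n$ from that method.

For the lower bound, we make $p-\lambda$ proportional to $1/y$ at signed vertical distance $y$ from a random curve. Every scale then contributes equally to the loss. The curve is hidden by a second moment argument on the intersections of two copies, as in the path detection problem of Arias-Castro, Candès, Helgason and Zeitouni (2008).

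Let $N=2^K$, and attach independent standard normal variables $\eta_I$ to the dyadic intervals $I\subset(0,N]$ of length at least one. With one more standard normal variable $\eta_0$, put
$$
h(x)=N\eta_0+K^{-1/2}\sum_I\eta_I\,|I\cap(0,x]|,\qquad x=1,\dots,N. \tag{4}
$$

**Lemma 6.** *There is an absolute constant $c>0$ such that, for $K\ge1$ and independent copies $h,h'$ of (4),*
$$
\mathbb E\exp\Big\{\frac cK\sum_{x=1}^N\frac1{1+(h(x)-h'(x))^2}\Big\}\le2 .
$$

### 4.2. The estimator

The upper bound uses two ideas from elsewhere. Iterated quadratic forms detect a faint signal along an unknown curve, as in Chatterjee and Zeitouni (2018), who build on Lacoin (2010). The noise is integrated to a vector field of size $\sqrt{\log n}$, as in Ajtai, Komlós and Tusnády (1984). We use the first idea to choose a partition, and the second to control the noise on that partition.

Let $t=\lceil\log_2(30\log_2\log_2n)\rceil$ and $n'=n/(2^{t+1}+2)$. Except with probability $e^{-cn}$, the sample can be used to generate independent Poisson processes, numbered $0,1,\dots,2^t$, each of intensity $n'P$. Let $K$ be the largest integer with
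$$
u_0:=\lambda n'4^{-K}\ge10\log n .
$$
Then $K\asymp\log n$, $2^t\le C\log K$ and $2^{2^{t-1}}\ge K^{15}$.

Pixels now have level $K$, and lengths are measured in pixels. A *$j$-square* is a dyadic square $Q$ of side $\ell(Q)=2^j$. The perimeter of a pixel set $S$ is $\operatorname{per}(S)$.

With $\tau=\lceil4u_0\rceil$, the pixel counts $n_z$ of each process give an array
$$
Y_z=\frac{\min(n_z,\tau)-\mathbb E\min(\mathrm{Poisson}(u_0),\tau)}{c_1\sqrt{u_0}},\qquad f=\mathbb EY,\qquad \xi=Y-f .
$$
We treat arrays as measures on pixels. The absolute constants $c_1,c_2,c_3\ge1$ are fixed in the proofs.

Let $g=\lceil2t\log_2K\rceil$. For integers $a\ge0$ and $m\ge1$, put $a_s=a+s(m+g)$, and require $a_t\le K$. Starting from $H_0=f$, define for $s=1,\dots,t$ and any union $R$ of $a_s$-squares
$$
H_s(R)=\frac1{c_2\sqrt m}\sum_{j=a_{s-1}}^{a_{s-1}+m-1}\ \sum_{j\text{-squares }Q\subset R}\frac{H_{s-1}(Q)^2}{\ell(Q)}. \tag{5}
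$$
Let $\hat H_0=Y$. Define $\hat H_s$ by (5), with $H_{s-1}(Q)^2$ replaced by the product of two independent copies of $\hat H_{s-1}(Q)$. Then $\hat H_t$ is unbiased and can be computed from processes $1,\dots,2^t$.

Call a pixel set $B$ *$C$-regular* if, for each $j$, at most $C2^{K-j}$ closed $j$-squares meet $\partial B$. By Lemma 1, $L^\#$ is $C_3$-regular for a constant $C_3$ determined by $C_2$. The estimator has four steps.

1. Call a dyadic square $Q$ *loud* if $|Y(Q)|>2c_3\sqrt K\,\ell(Q)$ in process 1. Its sign is that of $Y(Q)$.
2. *Flag* a dyadic square $R$ if it contains a loud square, or if $\hat H_t(R)>K\ell(R)$ for some $(a,m)$ with $2^{a_t}\le\ell(R)$. Starting from $\mathcal X$, repeatedly divide flagged squares other than pixels into four. Call the cells of the resulting partition *leaves*. A tilde on an array denotes its average over each leaf.
3. Consider the $C_3$-regular sets that contain no negative loud square and whose complement contains no positive loud square. Let $\hat B$ maximize $\tilde Y(B)$, computed from process 0, among these sets. If there are none, let $\hat B=\varnothing$.
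4. Let $\hat L$ be $\hat B$ together with the pixels that have $n_z\ge\tau$ in process 0.

Put $\kappa=\sqrt K\log^2K$, $b=\lceil(2^{t+1}+6)\log_2K\rceil$ and $\Lambda=2^b$. Note that $b\le C\log^2K$.

**Lemma 7.** *With probability at least $1-C/n$, both of the following hold.*

*(a) $|\xi(Q)|\le c_3\sqrt K\,\ell(Q)$ for all dyadic squares $Q$, in processes 0 and 1.*

*(b) $|\hat H_t(R)-H_t(R)|\le\frac12H_t(R)+C\sqrt K\,\ell(R)$ for all $(a,m)$ and all dyadic squares $R$ with $\ell(R)\ge2^{a_t}$.*

**Lemma 8.** *On the event of Lemma 7, let $R$ be a dyadic square.*

*(a) If $R$ is not flagged, then $|f(S)|\le C\kappa\operatorname{per}(S)+\ell(R)/K$ for every pixel set $S\subset R$.*

*(b) If $R$ is flagged, contains no loud square, and $f$ has one sign on $R$, then $\ell(R)\le K^{2^{t+1}}|f|(R)$.*

**Lemma 9.** *With probability at least $1-C/n$, every $2C_3$-regular set $A$ satisfies, in process 0,*
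$$
|\tilde\xi(A)|\le C\kappa2^K+\frac{CK^{3/2}}{\Lambda}\sum_{\text{leaves }R\text{ meeting }A}\ell(R).
$$

## 5. Discussion

The results fall short of a complete answer for $d\ge2$ in one place: the factor $(\log\log n)^{5/2}$ in Theorem 5. We expect the lower bound to be the true order, but we have not proved this.

Our lower bounds are for $\mathcal P(\gamma,\theta)$. We do not claim them for the smaller class in which condition (C2) of RW also holds. The estimators are defined by finite searches, and we make no claim of computational efficiency. Finally, the two risks measure how well $L$ is recovered as a set. Recovering the number of clusters requires separation conditions that we do not impose.

## 6. Proofs

**Proof of Lemma 1.** A pixel whose closure misses $\partial L$ lies inside $L$ or outside $L$, and $L^\#$ agrees with $L$ on it. Hence $L\Delta L^\#$ and $\partial L^\#$ lie within $C2^{-J}$ of $\partial L$. If $\theta>1$, so does $L^\#$, because $L=\partial L$. The bounds on $N_j$ and on $\mu(L\Delta L^\#)$ now follow from (A2).

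A pixel $z$ contributes $\min(\nu^+(z),\nu^-(z))\le\lambda\mu(z)$ to $\nu(L)-\nu(L^\#)$. It contributes nothing if its closure misses $\partial L$. ∎

**Proof of Lemma 2.** We use the binomial tail bound of Okamoto (1958):
$$
\mathbb P\big(|\sqrt{P_n(D)}-\sqrt{P(D)}|>\rho\big)\le2e^{-n\rho^2}.
$$
A pixel set with $k(D)=k$ is determined by labelling the $2^dk+1$ nodes of its dyadic tree, in breadth-first order, as inside, outside or split. So there are at most $3^{2^dk+1}$ such sets. By a union bound, with probability at least $1-7n^{-2}$,
$$
|\sqrt{P_n(D)}-\sqrt{P(D)}|\le\rho(D)\quad\text{for all pixel sets }D. \tag{6}
$$

On this event $L^\#$ is admissible. Compare $(\hat B,\hat\eta)$ with $(L^\#,\lfloor J\theta\rfloor/J)$, and put $\delta=\hat\eta-\theta$. Lemma 1 gives
$$
0\le\Psi_{\hat\eta}(\hat B)\le C+J\delta .
$$
In particular $\delta\ge-C/J$, so $\hat\eta>1$ if $\theta>1$. For such $\delta$ and $1\le j\le J$ we have $(C+J\delta)2^{-j\delta}\le CJ/j$. This proves (a).

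If $D\subset L^\#\setminus\hat B$, then $P(D)\ge\lambda\mu(D)$. Admissibility and (6) give $\sqrt{P(D)}\le\sqrt{\lambda\mu(D)}+2\rho(D)$, which implies (b). The other case is symmetric. ∎

**Proof of the upper bounds in Theorems 3 and 4.** Both losses are at most $1+\lambda$, so we may work on the event of Lemma 2. Almost surely, adding the sample points to $\hat B$ increases neither loss, since $P$ has no atoms outside $L$.

If $\theta=d$, then $L$ has at most $C$ points. Lemma 2(a) gives $\mu(\hat B)\le C/n$. The expected mass of the points of $L$ missing from the sample is at most $C\max_x x(1-x)^n\le C/n$. Both risks are therefore $O(1/n)$.

Now let $\theta<d$. Let $A$ be either $L^\#\setminus\hat B$ or $\hat B\setminus L^\#$. By Lemma 1 and (2), it suffices to bound $|\nu(A)|$ and $\mu(A)$.

Put $\Gamma=\partial\hat B\cup\partial L^\#\cup\partial L$. For $1\le j\le J$, let $A^j$ be the union of the level $j$ cubes in $A$ whose closures miss $\Gamma$, and let $A^0=\varnothing$. Define
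$$
v_j=(J/j)2^{-j\theta},\qquad\rho_j^2=2^{jd}v_j/n .
$$
Lemmas 1 and 2 give $\mu(A\setminus A^j)\le Cv_j$. A cube split by $A^j$ has level below $j$, and its closure meets $\Gamma$. Summing the bounds on $N_i(\Gamma)$ over $i<j$, and using $\log n\le C2^{jd}v_j$, we find
$$
\rho(A^j),\ \rho(A^j\setminus A^{j-1})\le C\rho_j,\qquad\rho(A),\ \rho(A\setminus A^J)\le C\rho_J .
$$
Note that $\rho_J^2\asymp v_J\asymp n^{-\theta/d}$.

*The case $\theta>1$.* Lemmas 1 and 2(a) give $\mu(A)\le Cv_J$. Lemma 2(b) with $D=A$ then gives $|\nu(A)|\le Cv_J$.

*The case $\theta\le1$.* Apply Lemma 2(b) to each $A^j\setminus A^{j-1}$ and to $A\setminus A^J$. This gives
$$
|\nu(A)|\le\frac C{\sqrt n}\sum_{j=1}^J\frac Jj\,2^{j(d/2-\theta)}. \tag{7}
$$
The right side is $O(n^{-\theta/d})$ unless $(d,\theta)=(2,1)$, when it is $O(n^{-1/2}\log^2n)$.

The measure $\nu$ has one sign on $A^j$. For $\varepsilon\le\bar\varepsilon$, (A1) and Lemma 2(b) therefore give
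$$
\varepsilon\big(\mu(A^j)-C_1\varepsilon^\gamma\big)\le|\nu(A^j)|\le C\rho_j\sqrt{\mu(A^j)}+C\rho_j^2 .
$$
Hence
$$
\mu(A)\le C\big(v_j+\varepsilon^\gamma+\rho_j^2/\varepsilon^2\big).
$$

If $0<\gamma<\infty$, take $2^{-j}\asymp n^{-\gamma/(2\theta+d\gamma)}$ and $\varepsilon=2^{-j\theta/\gamma}$. Then $J/j\le C$, and all three terms have order $n^{-\gamma\theta/(2\theta+d\gamma)}$. The bound (7) is of smaller order.

If $\gamma=\infty$, take $j=J$ and $\varepsilon=\bar\varepsilon$. Then $\mu(A)\le Cv_J$, and Lemma 2(b) gives $|\nu(A)|\le Cv_J$, also in the plane. If $\gamma=0$, the level set bound is trivial. ∎

**Proof of the lower bounds in Theorems 3 and 4.** Fix $s_0\le1/4$ with $\lambda s_0^d\le1/8$. Let $W=[0,s_0]^d$, and let $W'\subset\mathcal X$ be a disjoint closed cube of the same size.

For each $j$, choose $\lceil2^{j(d-\theta)}\rceil$ dyadic subcubes of $W$ of side $s_02^{-j}$, nested in those chosen for $j-1$. This is possible because the number grows by a factor between $1$ and $2^d$ at each step. Let $Q_1,\dots,Q_m$ be the family of side $r$. Then $m\asymp r^{\theta-d}$, and for $r\le h\le1$ the $h$-neighborhood of its union has volume at most $Ch^\theta$.

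*The case $\theta\le1$.* For $\omega\in\{\pm1\}^m$ and $\varepsilon\le\lambda/2$, give the two halves of $Q_i$ the densities $\lambda+\omega_i\varepsilon$ and $\lambda-\omega_i\varepsilon$. Spread the remaining mass uniformly on $W'$, where the density is then at least $2\lambda$.

For $h<r$, the volume in (A2) is at most $C(mr^{d-1}+1)h\le Ch^\theta$, so (A2) holds. Condition (A1) holds for either of the choices
$$
\varepsilon=\lambda/2,\quad r^d\asymp1/n,\qquad\text{or, if }\gamma<\infty,\qquad\varepsilon=n^{-\theta/(2\theta+d\gamma)},\quad r^\theta\asymp\varepsilon^\gamma .
$$

In both cases $nr^d\varepsilon^2\le C$. Flipping $\omega_i$ therefore gives two sample laws with Hellinger affinity at least $(1-Cr^d\varepsilon^2)^n\ge c$. Their total variation distance is bounded away from one. For any set, the misclassified volumes in $Q_i$ under the two laws add up to $r^d$.

Averaging over $\omega$, as in Assouad's lemma, shows that the expected misclassified volume in $\bigcup_iQ_i$ is at least $cr^\theta$. Thus $\mathcal R_n^L\ge cr^\theta$ and $\mathcal R_n^M\ge c\varepsilon r^\theta$. The two choices give the required bounds.

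*The case $\theta>1$.* Take $r^d\asymp1/n$. Give each $Q_i$ the density $\lambda/2$ and an atom of mass $1/n$ at an independent uniform point $Z_i\in Q_i$. Put the remaining mass at $(1,\dots,1)$, and let $L$ be the set of atoms. Then (A1) holds for every $\gamma$. Condition (A2) holds because $mh^d\le Ch^\theta$ for $h<r$.

With probability at least $1/4$, no observation comes from the $i$th atom. Given this event, $Z_i$ is uniform and independent of the data. If $\hat L$ covers a fraction $\phi$ of $Q_i$, the conditional expectation of either loss in $Q_i$ is
$$
\phi\lambda r^d/2+(1-\phi)/n\ge c/n .
$$
Both risks are therefore at least $cm/n\asymp n^{-\theta/d}$. ∎

**Proof of Lemma 6.** We bound moments through conditional variances, as is usual for Gaussian local times [Berman (1973)]. Let $\Sigma(x_1,\dots,x_k)$ be the covariance matrix of $(h(x_i))_{i\le k}$.

For $0\le y\le1$ we have $e^y\le1+2y$. Use this for each $x$, expand the product, and bound the joint density of the variables $h(x_i)-h'(x_i)$ by its maximum. For $\alpha\le1$ this gives
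$$
\mathbb E\exp\Big\{\sum_x\frac{\alpha}{1+(h(x)-h'(x))^2}\Big\}
\le1+\sum_{k\ge1}(2\alpha)^k\sum_{x_1<\dots<x_k}(\det\Sigma)^{-1/2}. \tag{8}
$$

Rank the gaps $(x_i,x_{i+1}]$ by decreasing length $u_i$, breaking ties by position. For each gap other than the top one, consider the nearest higher-ranked gap on each side, where there is one. Call the lower-ranked of these its parent, and let $U_i$ be the length of the parent. For the top gap put $U_i=N$. This defines a binary tree on the gaps in their left-to-right order, with at most $4^{k-1}$ possible shapes.

Let $V_i$ be the conditional variance of the increment of $h$ over gap $i$, given the increments over all higher-ranked gaps. We claim that
$$
V_i\ge\frac{c\,u_i^2\,(1+\log(U_i/u_i))}{K}. \tag{9}
$$
Suppose that $\psi=\sum_Ib_I1_I$ has integral one over gap $i$ and integral zero over each higher-ranked gap. Projecting onto the direction $(b_I)$ gives $V_i\ge1/(K\sum_I b_I^2)$. It remains to choose $\psi$. Write $u=u_i$ and $U=U_i$.

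If $U<4u$, use a single dyadic interval of length at least $u/4$ inside the gap. Then $\sum b_I^2\le16/u^2$.

Otherwise, let $l\ge\lfloor\log_2(U/u)\rfloor$ be the number of powers of two in $[u,U]$. For each such length, put $b_I=1/(ul)$ on the one or two dyadic intervals that meet the gap. The resulting function has integral one over the gap and total integral at most $4U/(ul)$.

Its support meets no higher-ranked gap except the nearest one on each side, because those have length at least $U$. Cancel its integral over each of them using one dyadic subinterval of length at least $U/4$. The coefficient needed has size at most $16/(ul)$. Thus $\sum b_I^2\le C/(u^2l)$, which proves (9).

Given all the increments, $h(x_1)$ has variance at least $N^2$, because of $\eta_0$. Hence $\det\Sigma\ge N^2\prod_iV_i$. Fix a tree shape, and sum over the gap lengths from the leaves of the tree upward. Each sum is at most
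$$
\max_{U\le N}\sum_{u=1}^U\frac{C\sqrt K}{u\sqrt{1+\log(U/u)}}\le CK .
$$
The sum over $x_1$ cancels the factor $1/N$. So the inner sum in (8) is at most $(CK)^{k-1}$. Taking $\alpha=c/K$ completes the proof. ∎

**Proof of the lower bound in Theorem 5.** *The prior.* Let $w=n^{-1/2}$ and $N=2^K\asymp n^{1/(4+4\gamma)}$. Let $\beta=c_0/\sqrt K$, with $c_0$ small, and define
$$
F(y)=\frac{\operatorname{sign}(y)}{\max(|y|,1)} .
$$
The increments of (4) have variance at most $2$. By Markov's inequality, the event
$$
|h(1)|+\sum_{x=2}^N|h(x)-h(x-1)|\le8N
$$
has probability at least $1/2$. Let $\pi$ be the law of $h$ conditioned on this event.

In units of $w$, a *box* is a translate of $(0,N]\times[-9N,9N]$. Place $2m$ boxes side by side in the square $W$ of the previous lower bound proof, with $m\asymp1/(Nw)$, and group them in pairs. For each pair, draw an independent $h\sim\pi$. In local coordinates, give its two boxes the densities
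$$
\lambda\big(1+\beta F(y-h(\lceil x\rceil))\big)\qquad\text{and}\qquad\lambda\big(1-\beta F(y-h(\lceil x\rceil))\big).
$$
The mass of a pair does not depend on $h$. Spread the remaining mass uniformly on $W'$, and let $L$ be the closure of $\{p>\lambda\}$.

The sides of the boxes and the staircase graphs of the functions $h$ form a connected set of bounded length, so (A2) holds. The boxes have total area $O(Nw)$, and $|p-\lambda|\ge c/(N\sqrt K)$ almost everywhere on them. Since $Nw=o((N\sqrt K)^{-\gamma})$, (A1) holds too.

*A second moment bound.* Let $G(\Delta)=\int_{\mathbb R}F(y)F(y-\Delta)\,dy$. This function is even and bounded by $4$. For $\Delta\ge4$, direct integration gives
$$
G(\Delta)=\frac2\Delta\log\frac{\Delta+1}{\Delta-1}+2\log(1-\Delta^{-2}).
$$
Hence $G(\Delta)\le C/(1+\Delta^2)$ for all $\Delta$.

Replace the sample by a Poisson process of intensity $2nP$. It contains $n$ i.i.d. points except with probability $e^{-cn}$, so a lower bound in this model suffices. Fix a pair $Z$. The data outside $Z$ are independent of the function $h$ and the data in $Z$, so they act as external randomization.

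Consider two conditionally independent copies of the process in $Z$. Let $\mathbb Q$ be their joint law under $\pi$, and let $\mathbb Q_0$ be their law when $\beta=0$. The formula for Poisson likelihood ratios gives
$$
\mathbb E_{0}\Big(\frac{d\mathbb Q}{d\mathbb Q_0}\Big)^2
=\mathbb E_{\pi\otimes\pi}\exp\Big\{8\lambda\beta^2\sum_{x=1}^N\int_{-9N}^{9N}F(y-h(x))F(y-h'(x))\,dy\Big\}.
$$
Each integral is at most $G(h(x)-h'(x))+2/N$. Removing the conditioning in $\pi\otimes\pi$ costs a factor of at most $4$. For small $c_0$, Lemma 6 therefore bounds this second moment by $C$.

*The loss.* Compute $\hat L$ from the first copy. Let $T$ be the number of points of the second copy in $\hat L\cap Z$, minus $2n\lambda\mu(\hat L\cap Z)$. Given $h$ and $\hat L$, it has mean $2n\nu(\hat L\cap Z)$ and variance at most $CN^2$.

Under $\mathbb Q_0$ the conditional mean is zero, so $\mathbb Q_0(T>sN)\le C/s^2$. By the Cauchy–Schwarz inequality, $\mathbb Q(T>sN)\le C/s$. Another use of Chebyshev's inequality gives, for a large constant $s$,
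$$
\mathbb Q\big(n\nu(\hat L\cap Z)>sN\big)\le C/s+C/s^2\le1/2 .
$$
On the other hand,
$$
n\nu(L\cap Z)=\lambda\beta\sum_{x=1}^N\int_{-9N}^{9N}|F(y-h(x))|\,dy\ge2\lambda\beta N\log N\ge cN\sqrt K .
$$
The loss in $Z$ is nonnegative, so its expectation is at least $cN\sqrt K/n$. Summing over the $m\asymp\sqrt n/N$ pairs gives $c\sqrt{K/n}$, and $K\asymp\log n$. ∎

**Proof of Lemma 7.** Let $n_z$ be Poisson with any mean $u$. The variable $\min(n_z,\tau)$ differs from $\min(u,\tau)$ by at most $\tau$. By the Poisson tail bounds, it differs by more than $s$ with probability at most $2e^{-s^2/(4\tau)}$. We may therefore choose $c_1$ so that $\|\xi_z\|_q\le\sqrt q$ for all $q\ge2$. Part (a) follows, for a suitable $c_3$, from Hoeffding's inequality and a union bound.

For (b), put $q_0=20K$. Call a centered variable $\zeta$ *$\sigma$-small* if $\|\zeta\|_q\le\sigma\sqrt q$ for all even $q\le q_0$. Suppose the variables $\zeta_e$ are independent and $\sigma_e$-small. Symmetrizing and expanding the $q$th power gives, for such $q$,
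$$
\Big\|\sum_eb_e\zeta_e\Big\|_q\le C\Big\|\sum_eb_e\sigma_eG_e\Big\|_q, \tag{10}
$$
where the $G_e$ are independent standard normal variables.

Let $\epsilon_0=0$ and $\epsilon_s=CK(4^{-g}+\epsilon_{s-1})$. By the choice of $g$, we have $\epsilon_s\le K^{-2}$ for $s\le t$. We prove by induction that, for dyadic squares with $\ell(R)\ge2^{a_s}$, the error $\hat H_s(R)-H_s(R)$ is $\sigma$-small with
$$
\sigma^2=\ell(R)^2+\epsilon_sH_s(R)^2 . \tag{11}
$$

Write $H=H_{s-1}$ and $\epsilon=\epsilon_{s-1}$. Let $e$ range over pixels if $s=1$, and over $a_{s-1}$-squares otherwise. The errors $\zeta_e,\zeta'_e$ of the two copies of $\hat H_{s-1}$ are independent. They are $\sigma_e$-small with $\sigma_e^2=\ell(e)^2+\epsilon H(e)^2$.

Let $Q$ range over the squares in (5), so that $\ell(Q)\le2^{-g}\ell(R)$. Put
$$
E=\sum_Q\frac{H(Q)^2}{\ell(Q)},\qquad v(Q)=\sum_{e\subset Q}\sigma_e^2\le\ell(Q)^2+\epsilon H(Q)^2 .
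$$
The inequality holds because either $\epsilon=0$ or $H\ge0$. The error, multiplied by $c_2\sqrt m$, equals
$$
\sum_Q\frac{H(Q)\zeta(Q)+H(Q)\zeta'(Q)+\zeta(Q)\zeta'(Q)}{\ell(Q)}. \tag{12}
$$

Each $e$ lies in $m$ of the squares $Q$. So the Gaussian counterpart in (10) of each linear term has variance at most
$$
m\sum_Q\frac{v(Q)H(Q)^2}{\ell(Q)^2}\le m\big(2^{-g}\ell(R)E+\epsilon E^2\big).
$$

Applying (10) twice compares the bilinear term with $G^\top MG'$, where
$$
M_{ee'}=\sigma_e\sigma_{e'}\sum_{Q\supset e\cup e'}\frac1{\ell(Q)} .
$$
Since dyadic squares are nested or disjoint,
$$
\|M\|_{HS}^2\le4\sum_Q\frac{v(Q)^2}{\ell(Q)^2}\le8m\ell(R)^2+8\epsilon^2E^2 .
$$
Bounding each scale separately gives $\|M\|_{op}\le2^{1-g}\ell(R)+\epsilon E$. Conditioning on $G'$ and using Gaussian concentration for $\|MG'\|$ gives
$$
\|G^\top MG'\|_q\le C\big(\sqrt q\,\|M\|_{HS}+q\|M\|_{op}\big).
$$

As $q_0\le4^g$, the squared $L^q$ norm of (12) is at most
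$$
C_*q\big[m\ell(R)^2+(m4^{-g}+m\epsilon+q_0\epsilon^2)E^2\big],
$$
with $C_*$ absolute. Taking $c_2^2\ge C_*$ proves (11).

By Markov's inequality with $q=q_0$, the final error exceeds $3\sqrt{q_0}\,(\ell(R)+H_t(R)/K)$ with probability at most $e^{-20K}$. A union bound over the $O(K^24^K)$ choices of $(a,m,R)$ proves (b). ∎

**Proof of Lemma 8.** If $R$ contains no loud square, then
$$
|f(Q)|\le3c_3\sqrt K\,\ell(Q)\qquad\text{for all dyadic }Q\subset R. \tag{13}
$$

*Part (b).* By Lemma 7(b), $H_t(R)\ge\ell(R)$ for some $(a,m)$. Since $f$ has one sign, (13) gives $|f|(Q)\le K\ell(Q)$ inside $R$. If $|H_{s-1}|\le B|f|$ there, then (5) gives $H_s\le K^2B^2|f|$. By induction, $H_t(R)\le K^{2^{t+1}}|f|(R)$.

*Part (a), first step.* Let $2^k\le\ell(R)$. For $0\le j\le k$, let $\mathcal T_j$ be a family of $j$-squares in $R$ with total side length at most $\Pi$. Suppose that the unions $U_j$ of these families increase with $j$. We claim that
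$$
\sum_{j\le k}\sum_{Q\in\mathcal T_j}|f(Q)|\le C\kappa\Pi+K^{-11}\ell(R). \tag{14}
$$

Fix $(a,m)$ with $a_t\le k$, and define
$$
E_{a,m}=\sum_{j=a}^{a+m-1}\sum_{Q\in\mathcal T_j}\frac{f(Q)^2}{\ell(Q)},\qquad x_s=\frac{\sqrt m\,H_s(U_{a_s})}{c_2\Pi}.
$$
Then $x_1\ge E_{a,m}/(c_2^2\Pi)$. For $s\ge2$, apply the Cauchy–Schwarz inequality on each of the $m$ scales in (5). It gives
$$
\sum_{Q\in\mathcal T_j}\frac{H_{s-1}(Q)^2}{\ell(Q)}\ge\frac{H_{s-1}(U_{a_{s-1}})^2}{\Pi},
$$
and hence $x_s\ge x_{s-1}^2$. If $x_1>2$, it follows that $x_t\ge x_1K^{15}/2$.

Since $R$ is not flagged, Lemma 7(b) gives $H_t(R)\le3K\ell(R)$. Whether or not $x_1>2$, we conclude that
$$
E_{a,m}\le2c_2^2\Pi+K^{-13}\ell(R).
$$

Start from $a=0$. While $k-a\ge2tg$, take $m=\lfloor(k-a)/(2t)\rfloor$, for which $a_t\le k$, and then replace $a$ by $a+m$. The procedure stops after $O(t\log K)$ steps. By the Cauchy–Schwarz inequality, the scales it covers contribute to (14) at most
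$$
\sqrt{K\Pi\big(Ct\log K\cdot\Pi+K^{-12}\ell(R)\big)}\le C\kappa\Pi+K^{-11}\ell(R).
$$
At most $2tg\le C\log^2K$ scales remain. By (13), they contribute at most $C\kappa\Pi$. This proves (14).

*Part (a), second step.* The boundary of $S$ is a finite union of unit edges. Erase its connected components one at a time, in order of increasing diameter.

When a component is erased, it encloses no other component. The current indicator function is constant on the pixels that touch it from outside, since an edge between two consecutive such pixels is not a boundary edge. Erasing means giving this constant value to the enclosed pixels. The change in the indicator is supported in the convex hull of the component and jumps only across that component.

Let $\Gamma_k$ be the union of the components with diameter in $[2^k,2^{k+1})$, and let $l_k$ be its length. Let $u_k$ be the indicator before these components are erased, minus the indicator afterward. Then $1_S=\sum_ku_k$ and $|u_k|\le1$. The function $u_k$ jumps only across $\Gamma_k$, and is supported in $R$ within distance $2^{k+1}$ of $\Gamma_k$.

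For $j\le k$, let $\mathcal T_j$ consist of the $j$-squares in $R$ within distance $2^{j+1}$ of $\Gamma_k$. Each component has length at least $2^k$, so the first step applies with $\Pi=Cl_k$.

Partition the support of $u_k$ into maximal dyadic squares of side at most $2^k$ on which $u_k$ is constant. Each is either a $k$-square or has a parent that meets $\Gamma_k$. So each belongs to some $\mathcal T_j$, and (14) bounds $|\sum_zf_zu_k(z)|$. Summing over $k$, with $\sum_kl_k=\operatorname{per}(S)$, proves (a). ∎

**Proof of Lemma 9.** Condition on processes $1,\dots,2^t$, which fixes the leaves. Let $\mathcal F$ be the family of squares that were divided. For $Q\in\mathcal F$, let $\Delta_Q$ be the function on $Q$ equal to the average of $\xi$ over each child minus its average over $Q$.

Then $\tilde\xi$ is the overall average of $\xi$ plus $\sum_{Q\in\mathcal F}\Delta_Q$. On the event of Lemma 7(a), the overall average contributes at most $C\sqrt K2^K$.

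Write $\Delta_Q=\Delta_Q'+\Delta_Q''$, where $\Delta'_Q$ is the part that is odd under left-right reflection of $Q$. The remainder $\Delta_Q''$ is odd under up-down reflection. We treat the first part by rows. The second is treated in the same way by columns.

*Row sums.* Let $V_Q(x,y)$ be the sum of $\Delta'_Q$ over the first $x$ pixels of row $y$. It vanishes outside $Q$ and on the vertical sides of $Q$. On the event of Lemma 7(a), it is bounded by $C\sqrt K$ and is $C\sqrt K/\ell(Q)$-Lipschitz in $x$. Put
$$
V^j=\sum_{Q\in\mathcal F,\ \ell(Q)\le2^j}V_Q .
$$
Along a row, $V^j$ is affine on each leaf. Within a $j$-square, it depends only on the noise in that square.

The value $V_Q(x,y)$ is the inner product of $\xi$ with a vector of norm at most one. This vector is supported on $Q$, is constant on its children and has sum zero. Such vectors are orthogonal for different $Q$, and at most $K$ of them are nonzero for given $(x,y)$. For a large absolute constant $c_4$, Hoeffding's inequality therefore gives
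$$
\mathbb P\big(|V^j(x,y)|>c_4\sqrt{Kb}\big)\le\Lambda^{-7}.
$$

*Bad rows.* Let $Q$ be a $j$-square with $j\le K-3b$. On each row of $Q$, list the points lying on a vertical side of $Q$ or of a leaf inside $Q$. Mark the first $\Lambda+1$ and the last $\Lambda+1$ of them. Call the row of $Q$ *bad* if $|V^j|>c_4\sqrt{Kb}$ at a marked point.

The fractions of bad rows in different $j$-squares are independent, lie in $[0,1]$, and have mean at most $4\Lambda^{-6}$. A $(j+3b)$-square contains $\Lambda^6$ such squares. By Chernoff's inequality and a union bound, with probability at least $1-1/n$ the fractions sum to at most $CK$ in every $(j+3b)$-square, for every $j$.

On this event, if $A$ is $2C_3$-regular, the closed $j$-squares meeting $\partial A$ have at most
$$
C2^{K-j-3b}\cdot K2^j=CK2^K\Lambda^{-3} \tag{15}
$$
bad rows in total.

*Runs.* Split $A$ into maximal horizontal runs of pixels. There are at most $C2^K$ runs. A run $I=(x_0,x_1]$ in row $y$ contributes $V^K(x_1,y)-V^K(x_0,y)$, which always has size at most $CK^{3/2}$.

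Let $j=\min(\lfloor\log_2|I|\rfloor,K-3b)$. Each scale $i>j$ contributes at most $C\sqrt K\min(1,|I|2^{-i})$. These scales together contribute at most $C\sqrt K\,b$.

Let $Q$ be the $j$-square containing the last pixel of $I$. Since $|I|\ge2^j$, the run contains its row from the left side of $Q$ up to $x_1$. Suppose that $I$ meets at most $\Lambda$ leaves. Then $x_1$ lies between two marked points between which $V^j$ is affine. Hence $|V^j(x_1,y)|\le c_4\sqrt{Kb}$, unless that row of $Q$ is bad. The same argument applies at $x_0$.

A bad row of a $j$-square affects at most two runs with this value of $j$. By (15), at most $CK^22^K\Lambda^{-3}$ runs are affected. The number of runs that meet more than $\Lambda$ leaves is at most
$$
\frac1\Lambda\Big(C2^K+\sum_{\text{leaves }R\text{ meeting }A}\ell(R)\Big).
$$
Use the bound $CK^{3/2}$ for these two kinds of runs, and the bound $C\sqrt K\,b\le C\kappa$ for all others. ∎

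**Proof of the upper bound in Theorem 5.** *Reduction to the arrays.* The function $u\mapsto\mathbb E\min(\mathrm{Poisson}(u),\tau)$ is increasing. Its derivative $\mathbb P(\mathrm{Poisson}(u)<\tau)$ is at least $1/2$ for $u\le2u_0$. Hence $f_z$ has the sign of $\nu(z)$, and
$$
n'|\nu(z)|\le C\sqrt{u_0}\,|f_z|\qquad\text{whenever }n'P(z)\le8u_0 .
$$
By the Poisson tail bounds, with probability at least $1-1/n$, step 4 adds every pixel with $n'P(z)>8u_0$ and no pixel with $\nu(z)\le0$. Lemma 1 then gives
$$
\nu(L)-\nu(\hat L)\le C2^{-K}+\frac{C\sqrt{u_0}}{n'}\,|f|(\hat B\Delta L^\#). \tag{16}
$$

Work also on the events of Lemmas 7 and 9. A loud square has the sign of $f(Q)$, so $L^\#$ is a candidate in step 3. Put $A_+=L^\#\setminus\hat B$ and $A_-=\hat B\setminus L^\#$. Both sets are $2C_3$-regular, and $f$ has one sign on each. Neither contains a loud square, because both $L^\#$ and $\hat B$ are candidates.

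Since $\tilde Y(\hat B)\ge\tilde Y(L^\#)$,
$$
|f|(\hat B\Delta L^\#)=f(A_+)-f(A_-)\le\sum_{A\in\{A_+,A_-\}}\big(|f(A)-\tilde f(A)|+|\tilde\xi(A)|\big). \tag{17}
$$
Let $A$ be either set. By regularity, the dyadic squares that $A$ splits have total side length at most $CK2^K$.

*The approximation term.* Only leaves $R$ split by $A$ contribute to $f(A)-\tilde f(A)$, and these leaves are not flagged. Let $S$ be the smaller of $A\cap R$ and $R\setminus A$. The contribution of $R$ has size
$$
\Big|f(S)-\frac{|S|}{\ell(R)^2}f(R)\Big|\le C\kappa\operatorname{per}(S)+\frac{\ell(R)}K ,
$$
by Lemma 8(a), (13) and $|S|\le\ell(R)\operatorname{per}(S)$.

Let $l_R$ be the length of $\partial A$ in the interior of $R$. We claim that $\operatorname{per}(S)\le9l_R$. If $S$ contains a full row of $R$, at least half the columns contain an interior boundary edge, so $\partial R$ has length at most $8l_R$. The same holds if $S$ contains a full column. Otherwise, every row or column meeting $S$ contains an interior boundary edge and at most two edges of $\partial R$. This proves the claim.

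Since $\sum_Rl_R\le\operatorname{per}(A)\le C2^K$, we obtain $|f(A)-\tilde f(A)|\le C\kappa2^K$.

*The noise term.* Every maximal dyadic square in $A$ is either $\mathcal X$ or a child of a square that $A$ splits. So (13) gives $|f|(A)\le CK^22^K$. By Lemma 8(b), the flagged squares inside $A$ have total side length at most
$$
(K+1)K^{2^{t+1}}|f|(A)\le CK^{2^{t+1}+3}2^K .
$$
Every leaf meeting $A$ is either $\mathcal X$ or a child of a flagged square that lies in $A$ or is split by $A$. The total side length of these leaves is therefore at most $C\Lambda K^{-3}2^K$. Lemma 9 gives $|\tilde\xi(A)|\le C\kappa2^K$.

Thus (17) is at most $C\kappa2^K$. Recall that $\sqrt{u_0}\,2^K=\sqrt{\lambda n'}$, $2^{-K}\asymp\sqrt{\log n/n'}$ and $n'\asymp n/\log\log n$. Substituting in (16) gives
$$
\nu(L)-\nu(\hat L)\le\frac{C\kappa}{\sqrt{n'}}\le C\sqrt{\frac{\log n}n}\,(\log\log n)^{5/2}.
$$
The exceptional events contribute $O(1/n)$ to the risk. ∎
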